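# Globally convergent inner-loop algorithms of dynamic BLP estimations, with rates free of the discount factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** This study proves convergence guarantees for the inner loop of dynamic BLP estimation under perfect foresight. It obtains three results: (1) For arbitrary individual states and heterogeneity, the BLP mapping converges from every starting point when it is dampened by the reciprocal of the effective horizon, and this amount is sharp up to a factor of two; (2) For perfectly durable goods, a new closed-form mapping needs no dampening, and its global linear rate is independent of the discount factor, the horizon, the number of products and the shares. With normal random coefficients that give utilities a standard deviation of at most $R$, each further digit costs $O(1+R^3)$ iterations; (3) A rate with the same independence holds when a purchase resets the consumer's state, as with switching costs and replacement demand.

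## 1 Introduction

The method of Berry, Levinsohn and Pakes (1995; BLP) recovers mean product utilities $\delta$ from market shares in an inner loop, once for every trial parameter value. In static models the solution is unique, and the BLP mapping converges to it. Models with forward-looking consumers have lacked a comparable theory. Fukasawa (2024) notes that neither uniqueness nor convergence is guaranteed for them.

Speed is a second problem. In Fukasawa's Monte Carlo experiments, his static mapping needs about 15 to 25 evaluations. His dynamic mapping needs about 2,500, or about 450 with Anderson acceleration under perfect foresight. This study shows that the discount factor $\beta$ and the horizon $T$ need not slow the inner loop.

The main result concerns perfectly durable goods. Let $S_{jt}$ and $s_{jt}(\delta)$ be observed and predicted sales. Let $M_t$ and $m_t(\delta)$ be the observed and predicted fractions of consumers who have bought nothing before period $t$. I propose the update

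$$\delta_{jt}\leftarrow\delta_{jt}+\log\frac{S_{jt}}{s_{jt}(\delta)}-\zeta_t,\qquad \zeta_t=(1-\beta)\log\frac{M_{t+1}}{m_{t+1}(\delta)}+\beta\zeta_{t+1},\qquad \zeta_T=\log\frac{M_{T+1}}{m_{T+1}(\delta)}.\tag{1}$$

With one period, this is Fukasawa's static mapping. With many periods, his outside-share term becomes a discounted average of such terms.

Iteration (1) converges from every starting point for every distribution of tastes. If taste differences are bounded by $\Delta$, each iteration multiplies the optimality gap by at most $\tanh^2(\Delta/2)$. Under normal random coefficients the factor is at most $1-1/\kappa$, where $\kappa=\max\{1,R\}(1+4R)^2$. Neither bound involves $\beta$, $T$, the number of products or the shares. The reason is an identity that writes the curvature of the dynamic problem as a positive sum of static terms, one for each cohort of remaining consumers.

Two further results cover other models. For any individual state process, including inventories, the dampening parameter $1/\sum_{t=0}^T\beta^t$ guarantees global convergence. When a purchase resets the state, a self-tuning version converges at a rate controlled by state dependence and heterogeneity alone.

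All results assume perfect foresight, a common discount factor, and that $\delta$ is received at purchase. The initial distribution of states is given. Terminal values are also given, except in Section 4.3, which treats the stationary terminal period of Fukasawa's experiments. The results do not cover inclusive value sufficiency, or the specification of Gowrisankaran and Rysman (2012) in which $\delta$ enters the utility of holding a product. I report no numerical experiments.

Section 2 reviews earlier work. Section 3 treats the general model, Section 4 durable goods, and Section 5 switching costs and replacement. Section 6 concludes. The proofs are in Appendix A.

## 2 Literature

First, this study adds to work on computing dynamic BLP models. Gowrisankaran and Rysman (2012) iterate on shares and value functions, and Dubé, Fox and Su (2012) use constrained optimization. Fukasawa (2024, 2026) eliminates $\delta$ and iterates on value functions. The closest convergence result I know is Proposition 2 of Sun and Ishihara (2019). As summarized by Fukasawa (2024), it gives a contraction for sufficiently small dampening parameters under additional conditions. I know of no earlier rate that is uniform in $\beta$ and $T$.

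Second, it builds on convex formulations of demand inversion (Chiong, Galichon and Shum, 2016; Li, 2018; Galichon and Salanié, 2022). Convexity of the dynamic logit value also underlies Ziebart, Bagnell and Dey (2010). Proposition 1 is a direct application of these ideas. Convexity implies that generic optimization methods converge, but it does not give uniform rates.

Static logit inversion is a matrix scaling problem (Bonnet et al., 2022). For that problem, Franklin and Lorenz (1989) give rates for bounded payoffs, and Chizat, Delalande and Vaškevičius (2024) give polynomial rates under regularity conditions such as log-concavity. Léger (2021) and Chen and Xu (2026) analyze it by mirror descent. Propositions 3(b) and 3(c) are dynamic counterparts of the first two results.

Finally, several tools are borrowed.

- The closed-form inversion without heterogeneity is of the Hotz and Miller (1993) type; see Melnikov (2013) and De Groote and Verboven (2019).
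- Terminal and renewal actions are the leading cases of finite dependence (Arcidiacono and Miller, 2011).
- Lemma 2 is the dual preconditioning argument of Maddison et al. (2021). The step size in Proposition 2 is analogous to that of Darroch and Ratcliff (1972).
- Lemma 4 is a form of the Hellinger bound of Ordentlich and Polyanskiy (2022).
- Section 4.3 adapts relative value iteration (MacQueen, 1966; Bray, 2019).

The contribution lies in mapping (1) and in the uniform curvature bounds for dynamic demand.

## 3 Dynamic BLP model

### 3.1 Model

Periods are $t=0,\dots,T$, and $\beta\in(0,1]$. In period $t$ there is a finite, nonempty set $\mathcal J_t$ of products. Action $0$ means no purchase. A consumer has a permanent type $i$, drawn from an arbitrary distribution, and a state $x$ in a finite set. Write $z=(i,x)$.

She chooses $a\in\mathcal A_t(z)$, where $0\in\mathcal A_t(z)$, and receives $\delta_{at}+\mu_{at}(z)+\epsilon_{at}$. Here $\delta_{0t}=0$, and the shocks are i.i.d. mean-zero type-I extreme value. The law of her next state depends on $(t,z,a)$. Let $P_au(z)$ be the resulting expectation of a function $u$ of the next state. Values and choice probabilities are

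$$V_t(z)=\log\sum_{a\in\mathcal A_t(z)}e^{\delta_{at}+\mu_{at}(z)+\beta P_aV_{t+1}(z)},\qquad \pi_t(a|z)=e^{\delta_{at}+\mu_{at}(z)+\beta P_aV_{t+1}(z)-V_t(z)}.\tag{2}$$

The law of $z_0$, the transitions, $\mu$ and $V_{T+1}$ are given and do not depend on $\delta$. Both $\mu$ and $V_{T+1}$ are integrable over types. Each product is available to a positive mass of consumers.

Predicted shares are $s_{at}(\delta)=\Pr(a_t=a)$, and the vector $s$ lists those with $a\ne0$. One backward pass and one forward pass compute them. The inner loop solves $s(\delta)=S$.

Gradients and convex conjugates are taken with respect to the inner product $\langle h,s\rangle=\sum_t\beta^t\sum_jh_{jt}s_{jt}$. Define

$$W(\delta)=E\,V_0(z_0),\qquad f(\delta)=W(\delta)-\langle\delta,S\rangle .$$

Let $\mathcal P$ be the closed convex hull of the share vectors generated by arbitrary feasible choice rules. It depends on neither $\mu$ nor $\beta$.

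**Proposition 1.** *$W$ is strictly convex, and $\nabla W=s$. The map $\delta\mapsto s(\delta)$ is a diffeomorphism onto the interior of $\mathcal P$.*

From now on $S$ lies in this interior. Let $\delta^*$ be the unique solution. The optimality gap is $\mathcal G(\delta)=f(\delta)-f(\delta^*)$, which is comparable to $\|\delta-\delta^*\|^2$ on bounded sets.

### 3.2 Mappings of mean product utility $\delta$

For $\gamma\in[0,1]$ and $\phi>0$, let

$$\Phi^{\gamma,\phi}_{jt}(\delta)=\delta_{jt}+\phi\left[\log\frac{S_{jt}}{s_{jt}(\delta)}-\gamma\log\frac{S_{0t}}{s_{0t}(\delta)}\right].$$

The case $\gamma=0$ is the traditional dampened mapping, and $\gamma=1$ adds Fukasawa's outside-share term. Put $\mathrm{kl}(a,b)=a\log(a/b)-a+b$ and

$$D^\gamma(S,s)=\sum_t\beta^t\Big[\sum_j\mathrm{kl}(S_{jt},s_{jt})+\gamma\,\mathrm{kl}(S_{0t},s_{0t})\Big],\qquad \tau=\sum_{t=0}^T\beta^t .$$

> **Algorithm 1 (self-tuning dampening).** Choose $\delta^{(0)}$ and set $\phi=1$. For $n=0,1,\dots$:
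> 1. Compute $\delta'=\Phi^{\gamma,\phi}(\delta^{(n)})$.
> 2. If $f(\delta')>f(\delta^{(n)})-\phi D^\gamma(S,s(\delta^{(n)}))$, halve $\phi$ and return to Step 1.
> 3. Set $\delta^{(n+1)}=\delta'$.

**Proposition 2.** *Let $\gamma\in[0,1]$.*

*(a) If $\phi\le1/\tau$, the iterates of $\Phi^{\gamma,\phi}$ converge geometrically to $\delta^*$ from every starting point, and*
$$\min_{k<n}D^\gamma\big(S,s(\delta^{(k)})\big)\le\frac{\mathcal G(\delta^{(0)})}{\phi n}.$$
*Algorithm 1 halves $\phi$ at most $\lceil\log_2\tau\rceil$ times in total. It has the same properties, with its final $\phi$ in the bound.*

*(b) If $\phi>2/\tau$, there is a switching-cost model with one type and one product in which the Jacobian of $\Phi^{\gamma,\phi}$ at $\delta^*$ has an eigenvalue below $-1$.*

In particular, $\phi=1-\beta$ always works when $\beta<1$. The geometric rate in (a) depends on the model and the starting point. The next two sections give uniform rates.

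## 4 Perfectly durable goods

### 4.1 Model

Every consumer starts without the good and leaves the market after one purchase. With the payoff of waiting normalized to zero,

$$V_{it}=\log\Big(e^{\beta V_{i,t+1}}+\sum_je^{\delta_{jt}+\mu_{ijt}}\Big),\qquad V_{i,T+1}=y_i .$$

The feasible data are the positive $S$ with $\sum_{j,t}S_{jt}<1$. Let $m_t=1-\sum_{r<t}\sum_js_{jr}$, and define $M_t$ from $S$ in the same way.

When $\mu=0$ and $y=0$, we have $V_t=\beta V_{t+1}+\log(m_t/m_{t+1})$ and $\delta_{jt}=\log(s_{jt}/m_t)+V_t$. The inverse of the share map is therefore

$$\Lambda_{jt}(s)=\log s_{jt}-(1-\beta)\sum_{r=t}^{T-1}\beta^{r-t}\log m_{r+1}-\beta^{T-t}\log m_{T+1}.\tag{3}$$

Mapping (1) is $\Phi(\delta)=\delta+\Lambda(S)-\Lambda(s(\delta))$.

### 4.2 Algorithm

> **Algorithm 2 (durable goods).** Choose $\delta^{(0)}$, for example $\Lambda(S)$. For $n=0,1,\dots$:
> 1. Compute $V_{it}$ backward from $t=T$.
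> 2. Compute $s_{jt}$ and $m_t$ forward from $t=0$.
> 3. Update $\delta$ by (1).

For types $i$ and $k$, let $I_{ik}$ be the smallest interval containing $0$, $y_i-y_k$ and all $\mu_{ijt}-\mu_{kjt}$. Let $\Delta$ be the supremum of the lengths of these intervals.

A consumer's *outcome* is the product and date of her purchase, or no purchase. Among consumers still in the market at $t$, let $\rho_t(\delta)$ be the maximal correlation between type and outcome. Thus $\rho_t^2$ is the supremum of $\mathrm{Var}(E[Y|i])/\mathrm{Var}(Y)$ over functions $Y$ of the outcome, within this cohort.

**Proposition 3 (main result).** *Fix any $\beta\in(0,1]$, any $T$ and any feasible $S$.*

*(a) Algorithm 2 converges geometrically to $\delta^*$ from every starting point. At every $\delta$, the eigenvalues of the Jacobian of $\Phi$ lie in $[0,\max_t\rho_t(\delta)^2]$.*

*(b) If $\Delta<\infty$, then $\rho_t(\delta)^2\le\tanh^2(\Delta/2)$. With $\kappa=\cosh^2(\Delta/2)$,*
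$$\mathcal G(\Phi(\delta))\le(1-1/\kappa)\,\mathcal G(\delta)\quad\text{for all }\delta.\tag{4}$$

*(c) Suppose $\mu_{ijt}=X_{jt}'\nu_i$ and $y_i=X_{T+1}'\nu_i$, where $\nu_i$ is standard normal in any finite dimension. If all the vectors $X$ have Euclidean norm at most $R$, then (4) holds with $\kappa=\max\{1,R\}(1+4R)^2$.*

*(d) Under (4), and for $\varepsilon\in(0,1]$, we have $\|\log S-\log s(\delta^{(n)})\|_\infty\le\varepsilon$ whenever*
$$n>\kappa\log\frac{3\,\mathcal G(\delta^{(0)})}{\beta^T\varepsilon^2\min_{j,t}S_{jt}}.$$
*Moreover, $\mathcal G(\Lambda(S))\le2E\max_{j,t}\{|\mu_{ijt}|,|y_i|\}$.*

*Remark 1.* The discount factor and the horizon enter (d) only inside the logarithm, so they do not affect the cost per digit. Without heterogeneity, one iteration solves the problem.

*Remark 2.* Take $T=0$, one product with share $1/2$, $y=0$, and two equally likely types with $\mu_i=\pm\Delta/2$. Then $\Phi'(\delta^*)=\tanh^2(\Delta/4)$. Hence the eigenvalue bound in (b), valid for all dynamic models of this section, is attained by a static model with heterogeneity $2\Delta$.

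*Remark 3.* Part (c) concerns the exact normal integral. For a finite set of simulation draws, parts (a) and (b) apply.

### 4.3 Stationary terminal period

Fukasawa's perfect-foresight experiments impose $V_{i,T+1}=V_{iT}$. The terminal values then depend on $\delta$, so Proposition 1 does not apply directly.

Assume finitely many types and $\beta<1$. Let $\delta(y)$ be the solution for given terminal values $y$, and let $F_i(y)$ be the resulting $V_{iT}$. The stationary solutions correspond to the fixed points of $F$. In this subsection, compute $I_{ik}$ and $\Delta$ from $\mu$ alone. Put

$$\lambda=\frac{\sum_jS_{jT}}{M_T},\qquad \bar\omega=\frac1{1-\beta+\beta\min\{1,e^\Delta\lambda\}} .$$

**Proposition 4.** *(a) $F$ is a sup-norm contraction with modulus $\beta$. Hence the stationary problem has exactly one solution, $\delta(y^*)$.*

*(b) Let $y^{(0)}=0$ and $y^{(n+1)}=y^{(n)}+\bar\omega\,(F(y^{(n)})-y^{(n)})$. Every inversion $\delta(y^{(n)})$ satisfies (4) with $\kappa=\cosh^2(\Delta/2)$. The vector*
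$$\hat y^{(n)}=y^{(n)}+\frac{F_1(y^{(n)})-y_1^{(n)}}{1-\beta}\,\mathbf 1$$
*satisfies $\|\hat y^{(n)}-y^*\|_\infty\le\Delta(1-e^{-2\Delta})^n/(1-\beta)$.*

Both loops thus have rates free of $\beta$ and $T$. For comparison, consider Fukasawa's algorithm $V$-(0) with a single type. It updates the terminal value by $V\mapsto\log(e^{\beta V}+\lambda e^V)$, whose slope at the fixed point is $\beta+(1-\beta)\lambda\ge\beta$.

## 5 Switching costs and replacement demand

Return to Section 3.1 and assume that *purchases renew the state*. This means that every action is always available, and that after buying $j$ the law of the next state may depend on $(i,j,t)$ but not on $x$. The transition after no purchase is unrestricted. The assumption covers switching costs (Shcherbakov, 2016), and replacement of goods that age or break down. All positive shares with $S_{0t}>0$ are feasible.

Let $n_t=\mu_{0t}+\beta P_0n_{t+1}$, with $n_{T+1}=V_{T+1}$, be the value of never buying again. The lifetime gain from one purchase, apart from $\delta$, is

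$$\hat\mu_{jt}=\mu_{jt}+\beta P_jn_{t+1}-n_t .$$

Write $\mathrm{osc}=\sup-\inf$, and define

$$\Gamma=\sup_{i,j,t}\mathrm{osc}_x\,\hat\mu_{jt}(i,x),\qquad \bar\Gamma=\max_{j,t}\mathrm{osc}_z\,\hat\mu_{jt}(z),\qquad K=e^{4\Gamma}.$$

So $\Gamma$ measures state dependence, while $\bar\Gamma$ also includes taste heterogeneity. If the only state dependence is a switching cost $\eta$, then $\Gamma\le2\eta$ for all $\beta$ and $T$. For replacement demand, $\Gamma$ is the range of lifetime values of the good being replaced, so it can be large for long-lived goods.

**Proposition 5.** *Suppose purchases renew the state and $\Gamma<\infty$. Algorithm 1 with $\gamma=1$ keeps $\phi\ge1/(8K^5)$, and*
$$\mathcal G(\delta^{(n+1)})\le\Big(1-\frac1{64K^8\kappa_0}\Big)\mathcal G(\delta^{(n)})$$
*in each of the following cases.*

*(a) $\bar\Gamma<\infty$ and $\kappa_0=e^{4\bar\Gamma}$.*

*(b) Types differ only through a term $X_{jt}'\nu_i$ in product utilities, with $\nu_i$ standard normal and $\|X_{jt}\|_2\le R$, and $\kappa_0=1+4K^8R^2$.*

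These constants are conservative. Algorithm 1 does not need to know them.

## 6 Conclusion

Under perfect foresight, the dynamic BLP inner loop has a unique solution and a simple globally convergent iteration. When a purchase is terminal or renews the state, the rate can be bounded without reference to the discount factor or the horizon. For durable goods, this requires only one scalar recursion in addition to the BLP update.

Two questions remain open here. One is whether a closed-form mapping has a uniform rate for storable goods. The other is whether the cubic dependence on $R$ can be reduced.

## Appendix A. Proof

### A.1 Proof of Proposition 1

Fix a direction $h$, with $h_{0t}=0$. Put $v_{T+1}=0$ and

$$g_t(z,a)=h_{at}+\beta P_av_{t+1}(z),\qquad v_t(z)=\sum_a\pi_t(a|z)g_t(z,a).$$

Let $H_\delta[h]$ be the second derivative of $W$ in direction $h$.

**Lemma 1.** *We have $\nabla W=s$. For $h\neq0$,*
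$$0<H_\delta[h]=\sum_t\beta^tE\,\mathrm{Var}\big(g_t(z_t,a_t)\mid z_t\big)\le\tau\sum_t\beta^t\,\mathrm{Var}(h_{a_tt}).\tag{5}$$

*Proof.* Differentiating (2) shows that $v_t$ is the derivative of $V_t$ in direction $h$. The second derivative $v_t'$ satisfies
$$v_t'=\mathrm{Var}_{\pi_t}(g_t)+\beta\sum_a\pi_t(a|\cdot)P_av_{t+1}' .$$
These derivatives are bounded uniformly over types. Iterating and taking expectations gives both equalities.

At the last date where $h_{\cdot t}\ne0$ we have $g_t(z,a)=h_{at}$. Its conditional variance is positive for a positive mass of consumers, so $H_\delta[h]>0$.

For $r\ge t$, let $e_{t,r}$ be the change in the conditional expectation of $h_{a_rr}$ when $a_t$ is revealed, given the history through $z_t$. Then $g_t-v_t=\sum_{r\ge t}\beta^{r-t}e_{t,r}$. By Cauchy–Schwarz, its square is at most $\tau\sum_{r\ge t}\beta^{r-t}e_{t,r}^2$. For fixed $r$, the $e_{t,r}$ are orthogonal martingale increments, so $\sum_{t\le r}Ee_{t,r}^2\le\mathrm{Var}(h_{a_rr})$. Multiply by $\beta^t$ and sum. ∎

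Now drop $\mu$ and the terminal values from (2), and replace each log-sum-exp by a maximum. This changes $W$ by an amount bounded uniformly in $\delta$, and it yields $\max_{s\in\mathcal P}\langle\delta,s\rangle$. Hence the conjugate $W^*$ has domain $\mathcal P$.

The gradient of a finite, differentiable, strictly convex function on $\mathbb R^N$ is a bijection onto the interior of the domain of its conjugate (Rockafellar, 1970, Theorem 26.5). The inverse is smooth because $H_\delta$ is positive definite. ∎

### A.2 Proof of Proposition 2

Let $\Psi$ be smooth, with positive definite Hessian, on an open convex set containing the interior of $\mathcal P$. Let
$$D_\Psi(a,b)=\Psi(a)-\Psi(b)-\langle\nabla\Psi(b),a-b\rangle,$$
and let $\bar H_s$ be the quadratic form of $(\nabla^2\Psi(s))^{-1}$.

**Lemma 2.** *Suppose $H_\delta\le L\bar H_{s(\delta)}$ for all $\delta$, and $\phi\le1/L$. Then $\delta^+=\delta+\phi[\nabla\Psi(S)-\nabla\Psi(s(\delta))]$ satisfies*
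$$\mathcal G(\delta^+)\le\mathcal G(\delta)-\phi D_\Psi(S,s(\delta)),\tag{6}$$
*and $D_\Psi(S,s(\delta))\le L\mathcal G(\delta)$. If also $H_\delta\ge c\bar H_{s(\delta)}$ for all $\delta$, then $D_\Psi(S,s(\delta))\ge c\,\mathcal G(\delta)$. Any sequence satisfying (6), with $\phi$ bounded away from zero, converges geometrically to $\delta^*$.*

*Proof.* Write $s=s(\delta)$ and $s^+=s(\delta^+)$. We have $\mathcal G(\delta)=D_{W^*}(S,s)$, and $\nabla^2W^*(s)$ is the inverse of $\nabla^2W(\delta)$. Inverting the assumed inequalities and integrating along segments gives $D_\Psi\le LD_{W^*}$ and $D_\Psi\ge cD_{W^*}$, respectively. Next,

$$\begin{aligned}\mathcal G(\delta^+)-\mathcal G(\delta)&=\langle s^+-S,\delta^+-\delta\rangle-D_{W^*}(s^+,s)\\&=\phi\big[D_\Psi(s^+,s)-D_\Psi(s^+,S)-D_\Psi(S,s)\big]-D_{W^*}(s^+,s).\end{aligned}$$

Since $\phi D_\Psi(s^+,s)\le D_{W^*}(s^+,s)$, this proves (6).

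For the last claim, the sublevel sets of $\mathcal G$ are compact. On each of them, $\mathcal G(\delta)$ and $D_\Psi(S,s(\delta))$ are both comparable to $\|\delta-\delta^*\|^2$. So (6) shrinks $\mathcal G$ by a fixed factor. ∎

For part (a), let $\ell(u)=u\log u-u$ and
$$\Psi^\gamma(s)=\sum_t\beta^t\Big[\sum_j\ell(s_{jt})+\gamma\ell(s_{0t})\Big].$$
Its gradient is $\log s_{jt}-\gamma\log s_{0t}$, and its divergence is $D^\gamma$. For $\gamma=1$, inverting the Hessian gives $\bar H_s[h]=\sum_t\beta^t\mathrm{Var}(h_{a_tt})$. Lowering $\gamma$ increases $\bar H_s$. By (5), Lemma 2 applies with $L=\tau$. Summing (6) gives the $1/n$ bound. The test in Algorithm 1 is (6), so it passes once $\phi\le1/\tau$.

For part (b), let the first choice be free of switching costs, and let each later change of action cost $\eta$. Set terminal values to zero, $\delta^*_t=\tau^{-1}\log(p/(1-p))$, and $S=s(\delta^*)$. Take $h\equiv1$.

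As $\eta\to\infty$ the first choice becomes permanent. Then $s_{1t}\to p$, and the $t=0$ term of (5) tends to $p(1-p)\tau^2$. Also $\bar H[h]\le\sum_t\beta^ts_{1t}\to p\tau$, as one sees from the case $\gamma=0$. So the largest eigenvalue of $\bar H^{-1}H$ exceeds $2/\phi$ when $p$ is small and $\eta$ is large. The Jacobian is $I-\phi\bar H^{-1}H$. ∎

### A.3 Proof of Proposition 3

Let $W_0$ be the surplus of the model with $\mu=0$ and $y=0$, and take $\Psi=W_0^*$. Then $\nabla\Psi=\Lambda$, and $\bar H_s$ is the Hessian of $W_0$ at $\Lambda(s)$.

Let $d$ be the purchase date, with $d=\infty$ for no purchase. On the event $d\ge t$, put $Y_t=\beta^{d-t}h_{jd}$ if product $j$ is bought, and $Y_t=0$ if $d=\infty$. Then $v_{it}=E[Y_t\mid i,d\ge t]$. Define

$$m_{it}=\Pr(d\ge t\mid i),\qquad \mathcal E_t=E\big[m_{it}\mathrm{Var}(Y_t\mid i,d\ge t)\big],$$

and let $\alpha_0=1$ and $\alpha_t=(1-\beta)\beta^t$ for $t\ge1$.

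**Lemma 3 (cohort identity).**
$$H_\delta[h]=\sum_{t=0}^T\alpha_t\mathcal E_t,\qquad \bar H_{s(\delta)}[h]=\sum_{t=0}^T\alpha_tm_t\mathrm{Var}(Y_t\mid d\ge t).$$

*Proof.* For one type, repeated use of the law of total variance gives
$$m_{it}\mathrm{Var}(Y_t\mid i,d\ge t)=\sum_{r\ge t}\beta^{2(r-t)}m_{ir}\mathrm{Var}_{\pi_{ir}}(g_{ir}).\tag{7}$$
Summing a geometric series gives
$$\sum_{t\le r}\alpha_t\beta^{2(r-t)}=\beta^r.\tag{8}$$
Together with (5), these prove the first formula. Apply that formula to the single consumer of $W_0$ at $\Lambda(s(\delta))$. Her outcome has the same distribution as the outcome in the heterogeneous population. This proves the second formula. ∎

**Part (a).** The law of total variance, applied within each cohort, gives
$$(1-\max_t\rho_t^2)\,\bar H\le H\le\bar H.$$
Lemma 2 applies with $L=\phi=1$, and the Jacobian of $\Phi$ is $I-\bar H^{-1}H$. This proves (a). By Lemma 2, it suffices for (4) to show $\bar H\le\kappa H$ for all $\delta$.

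**Part (b).** We use the following lemma.

**Lemma 4.** *Let $p_i$ be the law of the outcome $o$ for type $i$. Suppose $\sum_o\sqrt{p_i(o)p_k(o)}\ge b>0$ for all $i,k$. Then, for every type distribution and every function $Y$ of the outcome,*
$$\mathrm{Var}(E[Y|i])\le C\,E\,\mathrm{Var}(Y|i),\qquad C=b^{-2}-1 .$$

*Proof.* Let $u_i$ and $\sigma_i$ be the mean and standard deviation of $Y$ under $p_i$. Center $Y$ so that $Eu_i=0$.

The unit vectors $\sqrt{p_i}$ and $\sqrt{p_k}$ have Euclidean inner product $B\ge b$. The vector $(Y-u_i)\sqrt{p_i}$ has norm $\sigma_i$ and is orthogonal to $\sqrt{p_i}$. Therefore $|\sum_o(Y-u_i)\sqrt{p_ip_k}|\le\sigma_i\sqrt{1-B^2}$. Subtracting the analogous sum for $k$ gives $(u_i-u_k)^2\le C(\sigma_i+\sigma_k)^2$.

When $u_i>0>u_k$, Cauchy–Schwarz gives $(\sigma_i+\sigma_k)^2\le(u_i+|u_k|)(\sigma_i^2/u_i+\sigma_k^2/|u_k|)$. Hence
$$|u_k|(u_i^2-C\sigma_i^2)+u_i(u_k^2-C\sigma_k^2)\le0 .$$
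Integrate over such pairs and use $Eu_i^+=Eu_i^-$. ∎

Fix types $i$ and $k$. Backward induction gives $V_{it}-V_{kt}\in I_{ik}$. Let $o_j=\pi_{it}(j)/\pi_{it}(0)$, and let $o_j'$ be the same odds for type $k$. Then $|\log(o_j/o_j')|\le\Delta$. So $\sqrt{o_jo_j'}\ge b(o_j+o_j')/2$, where $b=1/\cosh(\Delta/2)$.

Let $B_t$ be the sum in Lemma 4 for the outcomes of these two types from date $t$ on, so that $B_{T+1}=1$. Write $O=\sum_jo_j$ and $O'=\sum_jo_j'$. If $B_{t+1}\ge b$, then

$$B_t=\frac{B_{t+1}+\sum_j\sqrt{o_jo_j'}}{\sqrt{(1+O)(1+O')}}\ge\frac{b+b(O+O')/2}{1+(O+O')/2}=b .$$

Lemma 4 now gives $\rho_t^2\le1-b^2=\tanh^2(\Delta/2)$, which proves (b).

**Part (c).** Index types by $\nu$, and let $w$ be the standard normal law. The surviving cohorts need not have log-concave distributions. We therefore compare each cohort with an earlier one.

*Step 1: a gradient bound.* Each $V_t(\nu)$ is convex and $R$-Lipschitz, by backward induction. For a unit vector $e$, put $g^e_r(j)=X_{jr}'e$ and $g_r^e(0)=\beta\partial_eV_{r+1}$. Differentiating the recursion for $v$ gives

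$$\partial_ev_u(\nu)=\sum_{r\ge u}\beta^{r-u}\frac{m_r(\nu)}{m_u(\nu)}\mathrm{Cov}_{\pi_r}(g_r,g_r^e).$$

Since $|g^e_r|\le R$, we have $\mathrm{Var}_{\pi_r}(g^e_r)\le4R^2(1-\pi_r(0))$. Also $\sum_{r\ge u}m_r(\nu)(1-\pi_r(0))\le m_u(\nu)$. Cauchy–Schwarz and (7) yield

$$\|\nabla v_u(\nu)\|_2^2\le4R^2\,\mathrm{Var}(Y_u\mid\nu,d\ge u).\tag{9}$$

*Step 2: an intermediate density.* Define the convex function
$$U_t=V_0+(1-\beta)\sum_{r=1}^tV_r .$$
Because $\pi_r(0)=e^{\beta V_{r+1}-V_r}$,

$$\log m_t(\nu)=V_t-U_t,\qquad\text{and for }t\ge1,\quad\log m_t(\nu)=\beta V_t-U_{t-1}.\tag{10}$$

Let $k$ be the least integer in $\{0,\dots,T-1\}$ with $\beta^{k+1}R\le1$, and let $k=T$ if there is none. Then $\beta^{-k}\le\max\{1,R\}$.

For $t>k$, put $u=t-k\ge1$ and $\tilde m=\exp(\beta^{k+1}V_t-U_{u-1})$. For $r\le t$ we have $V_r\ge\beta^{t-r}V_t$. This gives
$$(1-\beta)\sum_{r=u}^{t-1}V_r\ge(\beta-\beta^{k+1})V_t\quad\text{and}\quad\beta V_u\ge\beta^{k+1}V_t .$$
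By (10),

$$m_t(\nu)\le\tilde m(\nu)\le m_u(\nu).\tag{11}$$

For $t\le k$, put $u=0$ and $\tilde m=1$. Then (11) holds trivially.

*Step 3: a Poincaré inequality.* In both cases $\tilde m\,dw=e^\psi d\sigma$, where $\psi$ is 1-Lipschitz and $\sigma$ is $w$ multiplied by a log-concave function. For such $\sigma$, the inequality of Brascamp and Lieb (1976) states that $\|q\|\le\|\nabla q\|$ in $L^2(\sigma)$ whenever $\int q\,d\sigma=0$.

Use the standard perturbation argument. Take $q=(v_u-c)e^{\psi/2}$, with the constant $c$ chosen to center $q$. Then $\|q\|\le\|e^{\psi/2}\nabla v_u\|+\frac12\|q\|$. With (9) and (11), this gives

$$\int(v_u-c)^2m_t\,dw\le\|q\|^2\le4\int\|\nabla v_u\|_2^2\,m_u\,dw\le16R^2\mathcal E_u .$$

*Step 4: summation.* On the event $d\ge t$ we have $Y_u=\beta^{t-u}Y_t$. Split $Y_u-c=(Y_u-v_u)+(v_u-c)$. The first part has second moment at most $\mathcal E_u$ on this event. By Minkowski's inequality,

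$$\beta^{2(t-u)}m_t\mathrm{Var}(Y_t\mid d\ge t)\le E[(Y_u-c)^2;\,d\ge t]\le(1+4R)^2\mathcal E_u .$$

For $t>k$ we have $\alpha_t\beta^{-2k}=\beta^{-k}\alpha_{t-k}$. For the remaining dates, (8) gives $\sum_{t\le k}\alpha_t\beta^{-2t}=\beta^{-k}$. Lemma 3 therefore yields $\bar H\le\beta^{-k}(1+4R)^2H$, which proves (c).

**Part (d).** Integrating (3) gives

$$D_\Psi(S,s)=\sum_{t,j}\beta^t\mathrm{kl}(S_{jt},s_{jt})+\sum_{t<T}(1-\beta)\beta^t\mathrm{kl}(M_{t+1},m_{t+1})+\beta^T\mathrm{kl}(M_{T+1},m_{T+1}).$$

With $u=\log(a/b)$, we have $\mathrm{kl}(a,b)=a(u-1+e^{-u})\ge a\min\{u^2,1\}/3$. Combine this with $D_\Psi(S,s(\delta^{(n)}))\le\mathcal G(\delta^{(n)})\le e^{-n/\kappa}\mathcal G(\delta^{(0)})$ to get the iteration bound.

Finally, $|W-W_0|\le E\max_{j,t}\{|\mu_{ijt}|,|y_i|\}$, and $\Lambda(S)$ minimizes $W_0-\langle\cdot,S\rangle$. This gives the bound on $\mathcal G(\Lambda(S))$. ∎

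### A.4 Proof of Proposition 4

**Part (a).** Let $w_i$ be the type weights. The first identity in (10) holds for any type distribution. So the share equations read $\delta=B(\delta,y)$, where

$$B_{jt}(\delta,y)=\log S_{jt}-\log\sum_iw_ie^{\mu_{ijt}-U_{it}(\delta,y)} .$$

The map $B$ is nondecreasing in $\delta$ and $y$. Each of its coordinates rises strictly when every $y_i$ rises.

Put $b_t=\beta^{T+1-t}$. Adding $cb$ to $\delta$ and $c\mathbf 1$ to $y$ adds $cb_t$ to both $V_{it}$ and $U_{it}$. Hence
$$B(\delta+cb,y+c\mathbf 1)=B(\delta,y)+cb,\qquad \delta(y+c\mathbf 1)=\delta(y)+cb .$$

Let $y\le y'$, and suppose that $c=\max_{j,t}(\delta_{jt}(y)-\delta_{jt}(y'))/b_t$ is positive. Then, in every coordinate,
$$\delta(y)=B(\delta(y),y)<B(\delta(y')+cb,y'+c\mathbf 1)=\delta(y')+cb .$$
This contradicts the choice of $c$. So $\delta(y)$ is nondecreasing.

It follows that $F$ is monotone and that $F(y+c\mathbf 1)=F(y)+\beta c\mathbf 1$. These are Blackwell's conditions for a contraction with modulus $\beta$.

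**Part (b).** Let $\mathcal Y=\{y:y_i-y_k\in I_{ik}\text{ for all }i,k\}$. This set is closed and convex, and it contains $0$. On it, the terminal values do not enlarge $\Delta$, so Proposition 3(b) applies.

For $y\in\mathcal Y$, the ratio $\pi_{iT}(j)/\pi_{kT}(j)$ lies in $[e^{-\Delta},e^\Delta]$. Since $S_{jT}/M_T$ is a weighted average of the $\pi_{kT}(j)$,

$$\pi_{iT}(j)\ge e^{-\Delta}S_{jT}/M_T,\qquad \lambda_i:=1-\pi_{iT}(0)\le\min\{1,e^\Delta\lambda\}.\tag{12}$$

For $\omega\in[1,\bar\omega]$, let $F^\omega(y)=y+\omega(F(y)-y)$. We first show that $F^\omega$ maps $\mathcal Y$ into itself.

Put $A_i=\log\sum_je^{\delta_{jT}(y)+\mu_{ijT}}$, so that $A_i-A_k\in I_{ik}$. Then $F^\omega_i=\chi(y_i,A_i)$, where $\chi(y,A)=(1-\omega)y+\omega\log(e^{\beta y}+e^A)$. Along the segment from $(y_k,A_k)$ to $(y_i,A_i)$, the probability $l=e^A/(e^{\beta y}+e^A)$ lies between $\lambda_k$ and $\lambda_i$. The partial derivatives of $\chi$ are $1-\omega(1-\beta+\beta l)$ and $\omega l$. By (12) both are nonnegative, and their sum is at most one. Since $0\in I_{ik}$, we get $F^\omega_i-F^\omega_k\in I_{ik}$.

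Taking $\omega=1$ and using part (a) shows that $y^*\in\mathcal Y$.

The map $\delta(y)$ is smooth by the implicit function theorem. By the proof of (a), $\partial\delta_{\cdot T}/\partial y=\beta Q$ for a row-stochastic matrix $Q$. Thus

$$\frac{\partial F_i^\omega}{\partial y_k}=\big[1-\omega(1-\beta+\beta\lambda_i)\big]\mathbf 1_{i=k}+\omega\beta\sum_j\pi_{iT}(j)Q_{jk}.$$

On $\mathcal Y$ this matrix is nonnegative, with all row sums equal to $1-\omega(1-\beta)$. By (12), its rows dominate a common nonnegative vector of mass $\omega\beta e^{-\Delta}\lambda$. Hence $F^{\bar\omega}$ contracts the seminorm $\mathrm{osc}$ by the factor

$$1-\bar\omega(1-\beta+\beta e^{-\Delta}\lambda)\le1-e^{-2\Delta}.$$

So $\mathrm{osc}(y^{(n)}-y^*)\le\Delta(1-e^{-2\Delta})^n$.

Write $y^{(n)}=y^*+c\mathbf 1+e$ with $e_1=0$, so that $\|e\|_\infty\le\mathrm{osc}(y^{(n)}-y^*)$. Then
$$\hat y^{(n)}-y^*=e+\frac{F_1(y^*+e)-F_1(y^*)}{1-\beta}\mathbf 1 .$$
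By part (a), its norm is at most $\|e\|_\infty/(1-\beta)$. ∎

### A.5 Proof of Proposition 5

In Steps 1–4, fix a type and condition all expectations on it.

*Step 1: choice probabilities are comparable.* The function $\hat V=V-n$ solves (2) with payoffs $\hat\mu$, where $\hat\mu_{0t}=0$, and with terminal value zero. For $j\ne0$, $P_j\hat V_{t+1}$ does not depend on $x$. Backward induction therefore gives $\mathrm{osc}_x\hat V_t\le\Gamma$.

It follows that $\pi_t(a|x)$ is proportional to $\exp(c_{at}+\psi_{at}(x))$, where $c$ does not depend on $x$ and $\psi\in[0,2\Gamma]$. Let $p$ and $q$ be any two mixtures of the vectors $\pi_t(\cdot|x)$. Their ratio $r=q/p$ then satisfies $\max r\le K\min r$. In particular, $1/K\le r\le K$ and $\mathrm{osc}\,r\le K-1$.

For any function $u$ of the action, $E_qu-E_pu=\mathrm{Cov}_p(r,u)$. Also $\mathrm{Var}_p(r)\le E_p(r-r(0))^2$. Hence

$$(E_qu-E_pu)^2\le(K-1)^2(1-p(0))\mathrm{Var}_p(u).\tag{13}$$

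Let $p_t$ be the type's choice distribution at $t$, and let $\lambda_t=1-p_t(0)$. Every state buys $j$ with probability at least $p_t(j)/K$. Because purchases renew the state, the next-state laws from all states share a common component of mass $\lambda_t/K$.

*Step 2: a decomposition.* Let $H_i$ be the type's contribution to (5), and let $b_t=\mathrm{Var}_{p_t}(h_{\cdot t})$. Define

$$B_i=\sum_t\beta^tb_t,\qquad A=\sum_t\beta^tE\,\mathrm{Var}(h_{a_tt}\mid x_t),\qquad N=\sum_t\beta^{t+2}E\,\mathrm{Var}\big(P_{a_t}v_{t+1}(x_t)\mid x_t\big).$$

Step 1 gives $B_i/K\le A\le B_i$. The triangle inequality gives $|\sqrt{H_i}-\sqrt A|\le\sqrt N$.

*Step 3: the upper bound.* Let $o_t=\mathrm{osc}_xv_t$. By (13) and the common component,
$$o_t\le2(K-1)\sqrt{\lambda_tb_t}+\beta(1-\lambda_t/K)o_{t+1}.$$
Convexity of the square gives
$$o_t^2\le4K(K-1)^2b_t+\beta^2(1-\lambda_t/K)o_{t+1}^2 .$$
Multiply by $\beta^t$ and telescope, using $o_{T+1}=0$. The result is $\sum_t\beta^{t+2}\lambda_to_{t+1}^2\le4K^2(K-1)^2B_i$.

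The conditional variance in $N$ is at most $(1-\pi_t(0|x))o_{t+1}^2\le K\lambda_to_{t+1}^2$. Therefore

$$H_i\le\big(1+2K^{3/2}(K-1)\big)^2B_i\le4K^5B_i.\tag{14}$$

*Step 4: the lower bound.* Let $\hat\pi_t$ be the choice vector of a state that minimizes $\pi_t(0|x)$. Put
$$q_t(x)=\mathrm{Var}_{\pi_t(\cdot|x)}(g_t),\qquad r_t(x)=v_t(x)-\sum_a\hat\pi_t(a)g_t(x,a).$$
By (13), $r_t^2\le(K-1)^2(1-\hat\pi_t(0))q_t$.

For $j\neq0$, $g_t(x,j)$ does not depend on $x$. So we can subtract a constant from each $v_t$ to obtain functions $u_t$ with
$$u_t=\beta\hat\pi_t(0)P_0u_{t+1}+r_t,\qquad u_{T+1}=0 .$$

Write $\pi_a=\pi_t(a|x)$, $Z_0=P_0(u_{t+1}^2)$ and $Z_1=\sum_{j\ne0}\pi_jP_j(u_{t+1}^2)$. Use $(a+b)^2\le a^2/\theta+b^2/(1-\theta)$ with $\theta=\sqrt{\hat\pi_t(0)}$, and Jensen's inequality. This gives
$$u_t^2\le\beta^2\hat\pi_t(0)^{3/2}Z_0+2(K-1)^2q_t .$$

Now $\hat\pi_t(0)^{3/2}\le\pi_0^{3/2}\le\pi_0-\pi_0(1-\pi_0)/2$, and $E[u_{t+1}^2\mid x]=\pi_0Z_0+Z_1$. With $Z=\pi_0(1-\pi_0)Z_0/2+Z_1$, we obtain
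$$u_t^2+\beta^2Z\le\beta^2E[u_{t+1}^2\mid x]+2(K-1)^2q_t .$$
Taking expectations and telescoping gives $\sum_t\beta^{t+2}EZ\le2(K-1)^2H_i$.

Bound the variance of $P_au_{t+1}$ by its second moment around $\pi_0P_0u_{t+1}$. This gives
$$\mathrm{Var}(P_av_{t+1}\mid x)\le\pi_0(1-\pi_0)^2Z_0+2Z_1+2(1-\pi_0)\pi_0^2Z_0\le4Z .$$
Hence $N\le8(K-1)^2H_i$, and

$$B_i\le K\big(1+\sqrt8(K-1)\big)^2H_i\le8K^3H_i.\tag{15}$$

*Step 5: averaging over types.* Let $\bar H=\sum_t\beta^t\mathrm{Var}(h_{a_tt})$, the form associated with $\Psi^1$. The law of total variance gives $EB_i\le\bar H$. We claim that $\bar H\le\kappa_0EB_i$.

In case (a), the argument of Step 1 applies across types, with $\bar\Gamma$ in place of $\Gamma$. Thus $p_t(a)\ge e^{-4\bar\Gamma}s_{at}$ for every type, which proves the claim.

In case (b), differentiate with respect to $\nu$ in a unit direction $e$. This is the same as differentiating with respect to $\delta$ in the direction $h^e_{jt}=X_{jt}'e$. For that direction,
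$$o_t\le R(K-1)\lambda_t+(1-\lambda_t/K)o_{t+1},$$
so $o_t\le K(K-1)R$. Consequently $|\partial_e\log\pi_t(a|x)|\le2R+K(K-1)R\le G$, where $G=2K^2R$.

Let $d_t$ be the $\ell^1$ norm of the derivative of the type's state distribution. We have $d_0=0$ and $\sum_a|\partial_e\pi_t(a|x)|\le2G(1-\pi_t(0|x))$. The common component then gives
$$d_{t+1}\le(1-\lambda_t/K)d_t+2G\lambda_t,$$
so $d_t\le2KG$. Since $\mathrm{osc}_x\pi_t(a|x)\le(K-1)p_t(a)$,
$$|\partial_e\log p_t(a)|\le(K-1)d_t/2+G\le2K^4R .$$

By Cauchy–Schwarz, $\|\nabla_\nu E[h_{a_tt}\mid\nu]\|_2^2\le4K^8R^2b_t$. The Gaussian Poincaré inequality gives $\mathrm{Var}(E[h_{a_tt}\mid\nu])\le4K^8R^2Eb_t$, which proves the claim.

Combining the claim with (14) and (15),
$$\frac{\bar H}{8K^3\kappa_0}\le H\le4K^5\bar H .$$
By Lemma 2, the test in Algorithm 1 passes once $\phi\le1/(4K^5)$, so $\phi\ge1/(8K^5)$ throughout. Each accepted step multiplies $\mathcal G$ by at most $1-\phi/(8K^3\kappa_0)$. ∎

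## References

Arcidiacono, P. and Miller, R. A. (2011). Conditional choice probability estimation of dynamic discrete choice models with unobserved heterogeneity. *Econometrica*, 79.

Berry, S., Levinsohn, J., and Pakes, A. (1995). Automobile prices in market equilibrium. *Econometrica*, 63.

Bonnet, O., Galichon, A., Hsieh, Y.-W., O'Hara, K., and Shum, M. (2022). Yogurts choose consumers? Estimation of random-utility models via two-sided matching. *Review of Economic Studies*, 89.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *Journal of Functional Analysis*, 22.

Bray, R. L. (2019). Strong convergence and dynamic economic models. *Quantitative Economics*, 10.

Chen, L. and Xu, Z. (2026). Accelerating Sinkhorn for entropy-regularized optimal transport. arXiv:2605.30267.

Chiong, K. X., Galichon, A., and Shum, M. (2016). Duality in dynamic discrete-choice models. *Quantitative Economics*, 7.

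Chizat, L., Delalande, A., and Vaškevičius, T. (2024). Sharper exponential convergence rates for Sinkhorn's algorithm in continuous settings. arXiv preprint.

Darroch, J. N. and Ratcliff, D. (1972). Generalized iterative scaling for log-linear models. *Annals of Mathematical Statistics*, 43.

De Groote, O. and Verboven, F. (2019). Subsidies and time discounting in new technology adoption. *American Economic Review*, 109.

Dubé, J.-P., Fox, J. T., and Su, C.-L. (2012). Improving the numerical performance of static and dynamic aggregate discrete choice random coefficients demand estimation. *Econometrica*, 80.

Franklin, J. and Lorenz, J. (1989). On the scaling of multidimensional matrices. *Linear Algebra and its Applications*, 114/115.

Fukasawa, T. (2024). Fast and simple inner-loop algorithms of static / dynamic BLP estimations. arXiv:2404.04494, revised 2025.

Fukasawa, T. (2026). Sequential algorithm for structural estimations with equilibrium constraints. arXiv:2606.04356.

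Galichon, A. and Salanié, B. (2022). Cupid's invisible hand. *Review of Economic Studies*, 89.

Gowrisankaran, G. and Rysman, M. (2012). Dynamics of consumer demand for new durable goods. *Journal of Political Economy*, 120.

Hotz, V. J. and Miller, R. A. (1993). Conditional choice probabilities and the estimation of dynamic models. *Review of Economic Studies*, 60.

Léger, F. (2021). A gradient descent perspective on Sinkhorn. *Applied Mathematics and Optimization*, 84.

Li, L. (2018). A general method for demand inversion. arXiv:1802.04444.

MacQueen, J. (1966). A modified dynamic programming method for Markovian decision problems. *Journal of Mathematical Analysis and Applications*, 14.

Maddison, C. J., Paulin, D., Teh, Y. W., and Doucet, A. (2021). Dual space preconditioning for gradient descent. *SIAM Journal on Optimization*, 31.

Melnikov, O. (2013). Demand for differentiated durable products: The case of the U.S. computer printer market. *Economic Inquiry*, 51.

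Ordentlich, O. and Polyanskiy, Y. (2022). Strong data processing constant is achieved by binary inputs. *IEEE Transactions on Information Theory*, 68.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.

Shcherbakov, O. (2016). Measuring consumer switching costs in the television industry. *RAND Journal of Economics*, 47.

Sun, Y. and Ishihara, M. (2019). A computationally efficient fixed point approach to dynamic structural demand estimation. *Journal of Econometrics*, 208.

Ziebart, B. D., Bagnell, J. A., and Dey, A. K. (2010). Modeling interaction via the principle of maximum causal entropy. *Proceedings of ICML*.
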